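# Lagrangian orbits in the nearly Kähler flag manifold: a short proof and a missing example

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Storm's classification of the totally geodesic Lagrangian submanifolds of the nearly Kähler flag manifold $SU(3)/T^2$. The same argument classifies the homogeneous Lagrangian submanifolds and shows that Storm's list of these is incomplete. There are four, not three.

## 1. Introduction

Let $(F,g,J)$ be the homogeneous nearly Kähler manifold of full flags in $\mathbb C^3$, and let $\omega=g(J\cdot,\cdot)$. All submanifolds are connected. A submanifold is *isotropic* if $\omega$ vanishes on it, and *Lagrangian* if it also has dimension 3. It is *homogeneous* if it is an orbit of a Lie subgroup of the isometry group.

### Previous results

Storm [St, Theorems 5.1 and 6.1] stated the following, up to isometries preserving $J$.

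* Every totally geodesic Lagrangian is an open part of the real flag manifold or of a certain Berger sphere $S^3$.
* Every homogeneous Lagrangian is one of these two or a certain $\mathbb{RP}^3$.

His proof constructs a moving frame with three angle functions and six connection coefficients, computes the second fundamental form, and analyses the structure equations case by case.

Lorenzo-Naveiro and Rodríguez-Vázquez [LR] recover the first statement from their classification of all totally geodesic submanifolds of $F$. Aslan [As] proved that a Lagrangian in $F$ invariant under an $SU(2)$ of automorphisms is homogeneous, and he refers to [St] for the homogeneous ones. The list of three is repeated in the survey [An]. I know of no proof of the homogeneous classification other than Storm's.

### What is new

**The second statement is false as printed: it omits one example.** We prove the first statement and the corrected second statement, under the same hypotheses as [St]. The proof needs no moving frame and no computation of a second fundamental form. It rests on two small calculations, one with a quadratic form on a plane and one with the matrix equation $s^2=s^*$.

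Put $\zeta=e^{2\pi i/3}$ and $o=\operatorname{diag}(1,\zeta,\zeta^2)$. A traceless element of $SU(3)$ has characteristic polynomial $t^3-1$. So we may identify
$$F=\{s\in SU(3):\operatorname{tr}s=0\},$$
the conjugacy class of $o$. The flag of $s$ is given by its ordered eigenlines, and $SU(3)$ acts by conjugation. We call two submanifolds *congruent* if they differ by an element of the group generated by $SU(3)$ and $s\mapsto\zeta s$. This group preserves $g$ and $J$ (see Section 2).

For $0\ne v\in\mathbb C^3$, let $SU(2)_v\subset U(2)_v$ be the stabilizers in $SU(3)$ of $v$ and of $\mathbb Cv$. The products $x\cdot y$ and $x\times y$ on $\mathbb C^3$ are complex bilinear, $|x|$ is the Hermitian norm, and $\hat x$ is the skew-symmetric matrix of $y\mapsto x\times y$. Define
$$
\begin{aligned}
L_1&=\{s\in F: s^\top=s\}&&\cong SO(3)/\mathbb Z_2^2,\\
L_2&=SU(2)_{(1,0,1)}\cdot o&&\cong S^3,\\
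L_3&=\{\bar n\bar n^\top+\hat n:\ n\in\mathbb C^3,\ n\cdot n=0,\ |n|=1\}&&\cong\mathbb{RP}^3,\\
L_4&=SU(2)_{(1,1,1)}\cdot o&&\cong S^3.
\end{aligned}
$$

**Theorem.**

**(a)** *The submanifolds $L_1,\dots,L_4$ are homogeneous Lagrangians, and no two of them are isometric. Every homogeneous Lagrangian in $F$ is congruent to one of them.*

**(b)** *The submanifolds $L_1$ and $L_2$ are totally geodesic. Every totally geodesic Lagrangian in $F$, complete or not, is congruent to an open subset of one of them.*

Up to congruence, $L_1,L_2,L_3$ are Examples 3.1–3.3 of [St]. The omitted example is $L_4$, and Section 6 shows where it was lost. I have not seen this omission recorded. The cone over $L_4$ is coassociative and $SU(2)$-invariant, so the submanifold itself may be implicit in the coassociative fibrations of Karigiannis and Lotay [KL].

### Credit and background

Examining the orbits of three-dimensional groups follows Mashimo [Ma] for $S^6$ and Aslan [As] for $\mathbb{CP}^3$. The vector $P\bar n$ in Lemma 3 is one of Aslan's moment-type maps. Passing from a totally geodesic submanifold to a subalgebra is the mechanism behind the "$D$-invariant" submanifolds of [LR].

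Besides elementary Lie theory and Riemannian geometry, we use two standard facts.

1. The identity component of the isometry group of $F$ is $SU(3)/\mathbb Z_3$ [On]. As in [St], this serves only to realize a homogeneous submanifold as an orbit of a connected Lie subgroup of $SU(3)$.
2. The formulas for the canonical connection of a naturally reductive space [KN, Ch. X, §§2–3], which we state in Section 5.

## 2. The fundamental form

Give $\mathfrak{su}(3)$ the inner product $\langle X,Y\rangle=-\frac12\operatorname{tr}XY$. Write $\mathfrak{su}(3)=\mathfrak t\oplus\mathfrak m$ for the splitting into diagonal and off-diagonal parts, so that $T_oF=\mathfrak m$. The map
$$z(X)=(X_{32},X_{13},X_{21})$$
vanishes on $\mathfrak t$ and identifies $\mathfrak m$ isometrically with $\mathbb C^3$. By definition, $g$ and $J$ are the invariant tensors given at $o$ by $\langle\, ,\rangle$ and by multiplication by $i$ on $\mathbb C^3$. These are the conventions of [St].

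For $X,Y\in\mathfrak{su}(3)$, let $\omega_s(X,Y)$ and $g_s(X,Y)$ denote the values at $s\in F$ on the vector fields generated by $X$ and $Y$. Then
$$\omega_o(X,Y)=\operatorname{Im}\big(\overline{z(X)}\cdot z(Y)\big).\tag{1}$$

The operator $\operatorname{Ad}_o$ fixes $\mathfrak t$ and multiplies $z(X)$ by $\zeta$. So $\operatorname{Ad}_o-\operatorname{Ad}_o^{-1}$ is $0$ on $\mathfrak t$ and $\sqrt3J$ on $\mathfrak m$, which is the usual formula for a 3-symmetric space [WG]. By invariance, for every $s\in F$,
$$\sqrt3\,\omega_s(X,Y)=\langle \operatorname{Ad}_sX,Y\rangle-\langle \operatorname{Ad}_sY,X\rangle.\tag{2}$$
Likewise $3g_s(X,X)=|X-\operatorname{Ad}_sX|^2$. The map $s\mapsto\zeta s$ commutes with $SU(3)$ and leaves $\operatorname{Ad}_s$ unchanged, so it preserves $g$, $\omega$ and $J$.

## 3. Isotropic orbits

The first lemma is classical.

**Lemma 1.** *A proper subalgebra $\mathfrak k\subset\mathfrak{su}(3)$ of dimension at least 3 is some $\mathfrak{su}(2)_v$, some $\mathfrak u(2)_v$, or a conjugate of $\mathfrak{so}(3)$.*

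*Proof.* If $\mathfrak k$ acts reducibly on $\mathbb C^3$, it preserves a line, so $\mathfrak k\subset\mathfrak u(2)_v$ for some $v$. It then meets $\mathfrak{su}(2)_v$ in dimension at least 2, and therefore contains it.

If $\mathfrak k$ acts irreducibly, its centre is zero by Schur's lemma. So it is compact semisimple of dimension less than 8, that is, $\mathfrak{su}(2)$ or $\mathfrak{su}(2)\oplus\mathfrak{su}(2)$. A faithful irreducible representation of the latter has dimension at least 4. The unique irreducible 3-dimensional representation of the former has image $\mathfrak{so}(3)$. ∎

**Lemma 2.** *The orbit $SU(2)_v\cdot o$ is isotropic if and only if $(|v_1|,|v_2|,|v_3|)$ is proportional to a cyclic permutation of $(1,0,1)$ or to $(1,1,1)$. It is then congruent to $L_2$ or $L_4$, respectively. These are 3-spheres of different volumes.*

*Proof.* After rescaling $v$ and conjugating by a diagonal matrix, we may assume that $v$ is a real unit vector with nonnegative entries. Then
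$$\mathfrak{su}(2)_v=\mathbb R\hat v\oplus i\mathcal S,$$
where $\mathcal S$ consists of the real symmetric traceless matrices that kill $v$. The space $\mathcal S$ is spanned by the matrices $xx^\top-yy^\top$, with $x,y$ unit vectors in the plane $v^\perp\subset\mathbb R^3$.

Now $z(\hat v)=v$, and $z(i\mathcal S)$ is purely imaginary. By (1), $\omega_o$ vanishes on $i\mathcal S$, and
$$\omega_o\big(\hat v,\,i(xx^\top-yy^\top)\big)=q(x)-q(y),\qquad q(x)=v_1x_2x_3+v_2x_3x_1+v_3x_1x_2.$$
So the orbit is isotropic if and only if $q(x)=\lambda|x|^2$ on $v^\perp$ for some constant $\lambda$. In that case, taking $x=v\times e_j$ gives
$$-v_1v_2v_3=\lambda(1-v_j^2),\qquad j=1,2,3.$$

If $\lambda\neq0$, then $v_1=v_2=v_3$. If $\lambda=0$, then one entry vanishes, say $v_2$, and $0=q(v_3,1,-v_1)=v_3^2-v_1^2$.

Conversely, the condition is unaffected by scaling $v$. It holds for $v=(1,0,1)$, where $q(x)=x_2\,(v\cdot x)$, and for $v=(1,1,1)$, where $2q(x)=(v\cdot x)^2-|x|^2$.

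Cyclic permutations of $v$ give congruent orbits. Indeed, if $\sigma e_j=e_{j+1}$ (indices mod 3), then $s\mapsto\zeta\sigma s\sigma^{-1}$ fixes $o$ and carries $SU(2)_v\cdot o$ to $SU(2)_{\sigma v}\cdot o$.

In both cases $v$ has at least two nonzero entries, so the only diagonal element of $SU(2)_v$ is the identity. Hence both orbits are 3-spheres. For $v=(1,0,1)$ and $v=(1,1,1)$, the elements of $\mathcal S$ are respectively
$$\begin{pmatrix}a&b&-a\\ b&-2a&-b\\ -a&-b&a\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}a&c&b\\ c&b&a\\ b&a&c\end{pmatrix}\ \text{ with }a+b+c=0.\tag{3}$$
The differential $\mathfrak{su}(2)_v\to\mathfrak m$ of the orbit map deletes the diagonal. So the induced metric has eigenvalues $1,1,\frac14$ relative to $\langle\, ,\rangle$ in the first case, and $1,\frac23,\frac23$ in the second. The volumes are therefore $\frac12$ and $\frac23$ of the volume of $SU(2)$. ∎

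**Lemma 3.** *The isotropic orbits of $SO(3)$ in $F$ are exactly $L_1\cong SO(3)/\mathbb Z_2^2$ and $L_3\cong\mathbb{RP}^3$.*

*Proof.* Write $s\in F$ as $s=P+N$, where $P$ is complex symmetric and traceless, and $N=\hat n$ with $n\in\mathbb C^3$. The identity
$$\det(Pn,x,y)+\det(n,Px,y)+\det(n,x,Py)=(\operatorname{tr}P)\det(n,x,y)=0$$
says that $PN+NP=-\widehat{Pn}$. Since $s^3=1$, we have $s^2=s^*=\bar P-\bar N$. The symmetric and skew-symmetric parts of this equation are
$$P^2+N^2=\bar P,\qquad Pn=\bar n.$$
Applying the first to $n$ gives $P\bar n=\bar Pn$. Thus the vector $P\bar n$ is real.

For $x,y\in\mathbb R^3$, formula (2) gives
$$
\begin{aligned}
\sqrt3\,\omega_s(\hat x,\hat y)
&=\tfrac12\operatorname{tr}\big(s^\top\hat x\,\bar s\,\hat y-s\,\hat x\,s^*\hat y\big)\\
&=\operatorname{tr}\big(P\hat x\bar N\hat y-N\hat x\bar P\hat y\big)\\
&=2\operatorname{Re}\operatorname{tr}(P\hat x\bar N\hat y)\\
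&=2\det(x,y,P\bar n).
\end{aligned}
$$
In the first and third lines we transposed one product under the trace. The last line uses $\hat x\bar N=\bar nx^\top-(x\cdot\bar n)I$ and $\operatorname{tr}(P\hat y)=0$. Hence
$$SO(3)\cdot s\ \text{ is isotropic}\iff P\bar n=0.$$

*Case $n=0$.* The condition holds, and $s$ is symmetric. Then $\bar s=s^{-1}$, so each eigenline of $s$ is invariant under complex conjugation. Thus $s$ has a real orthonormal eigenbasis, and $L_1=SO(3)\cdot o\cong SO(3)/\mathbb Z_2^2$.

*Case $n\ne0$.* Suppose that $P\bar n=0$. Then $\bar n\cdot\bar n=\bar n\cdot Pn=P\bar n\cdot n=0$, so $n\cdot n=0$ and $|n\times\bar n|=|n|^2$. Moreover
$$sn=\bar n,\qquad s\bar n=n\times\bar n.$$
Since $s$ is unitary, $|n|=1$. Since $s^3=1$, the matrix $s$ is the cyclic permutation of the unitary basis $(n,\bar n,n\times\bar n)$.

Conversely, let $n$ be any unit vector with $n\cdot n=0$. The matrix $\bar n\bar n^\top+\hat n$ sends $n\mapsto\bar n\mapsto n\times\bar n\mapsto n$. So it is this cyclic permutation, and it lies in $F$. Its symmetric part kills $\bar n$. The solutions with $n\neq0$ therefore form exactly $L_3$.

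Finally, these vectors are $n=(a+ib)/\sqrt2$ with $a,b\in\mathbb R^3$ orthonormal, and $SO(3)$ acts simply transitively on them. The map $n\mapsto\bar n\bar n^\top+\hat n$ is equivariant and injective. So $L_3$ is a single orbit, diffeomorphic to $SO(3)\cong\mathbb{RP}^3$. ∎

## 4. Proof of part (a)

By Lemmas 2 and 3, $L_1,\dots,L_4$ are homogeneous Lagrangians. Their fundamental groups have orders $8,1,2,1$, and $L_2,L_4$ have different volumes. So no two are isometric.

Let $L=K\cdot o$ be a Lagrangian orbit of a connected Lie subgroup $K\subset SU(3)$, translated to pass through $o$. By Lemma 1, $K$ contains a subgroup $K'$ that is some $SU(2)_v$ or a conjugate of $SO(3)$. The orbit $K'\cdot o\subset L$ is isotropic, so by Lemmas 2 and 3 it is congruent to some $L_j$. It is compact and three-dimensional, hence open and closed in $L$. Thus $L=K'\cdot o$. ∎

## 5. Proof of part (b)

Let $\nabla$ be the Levi-Civita connection of $F$, and let $\nabla^c$ be the canonical connection of the splitting $\mathfrak t\oplus\mathfrak m$. We use the following facts from [KN, Ch. X, §§2–3], in which $X,Y,Z\in\mathfrak m$.

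* Invariant tensors are $\nabla^c$-parallel.
* The difference tensor $\nabla-\nabla^c$ at $o$ is $(X,Y)\mapsto\frac12[X,Y]_{\mathfrak m}$.
* The curvature of $\nabla^c$ at $o$ is $R^c(X,Y)Z=-[[X,Y]_{\mathfrak t},Z]$.
* The geodesics through $o$ are the curves $\exp(tX)\cdot o$.

Call a subalgebra $\mathfrak k$ *split* if it contains the diagonal part of each of its elements. The orbit $K\cdot o$ of the corresponding connected group then has tangent space $\mathfrak k\cap\mathfrak m$ at $o$. It contains every geodesic tangent to it at $o$, so by homogeneity it is totally geodesic.

**Step 1: $L_1$ and $L_2$ are totally geodesic.** The algebra $\mathfrak{so}(3)\subset\mathfrak m$ is split, and its orbit is $L_1$. For $v=(1,0,1)$ we have
$$\mathfrak u(2)_v=\mathfrak{su}(2)_v\oplus\mathbb R\,i\operatorname{diag}(1,-2,1).$$
By (3), this algebra is split. Its orbit through $o$ is three-dimensional, and so equals $L_2$.

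**Step 2: reduction to a split subalgebra.** Let $L$ be a totally geodesic Lagrangian. We may assume $o\in L$. Put $V=T_oL$.

For $X,Y\in\mathfrak m$, matrix multiplication gives $z([X,Y])=\overline{z(X)\times z(Y)}$. So $\nabla_X-\nabla^c_X$ anticommutes with $J$, whereas $\nabla^c_X$ commutes with $J$. Hence, for all vector fields,
$$\nabla^c_XY=\tfrac12\big(\nabla_XY-J\nabla_X(JY)\big).$$
Along $L$, the connection $\nabla$ preserves both $TL$ and the normal bundle $J(TL)$. The formula shows that $\nabla^c$ preserves $TL$. So do the difference tensor and $R^c$, which means that
$$[V,V]_{\mathfrak m}\subset V,\qquad [[V,V]_{\mathfrak t},V]\subset V.$$
Therefore
$$\mathfrak k=V\oplus\{H\in\mathfrak t:[H,V]\subset V\}$$
is a split subalgebra. Its orbit $K\cdot o$ is a complete totally geodesic Lagrangian with tangent space $V$ at $o$. A connected totally geodesic submanifold lies in any complete one with the same tangent space at a point. So $L$ is an open subset of $K\cdot o$.

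**Step 3: identification of the orbit.** By Lemma 1 there are two cases.

Suppose that $\mathfrak k=u\,\mathfrak{so}(3)\,u^{-1}$ with $u\in SU(3)$. By dimension, $\mathfrak k=V\subset\mathfrak m$, so $\operatorname{tr}(oX)=0$ for all $X\in\mathfrak k$. Then $s=u^{-1}ou$ satisfies $\operatorname{tr}(s\hat x)=0$ for all $x\in\mathbb R^3$. Thus $s$ is symmetric, and $K\cdot o=u\cdot L_1$.

Suppose that $\mathfrak{su}(2)_v\subset\mathfrak k\subset\mathfrak u(2)_v$. As in Section 4, $K\cdot o=SU(2)_v\cdot o$. By Lemma 2, either this orbit is congruent to $L_2$, or we may take $v=(1,1,1)$ after a diagonal conjugation, which keeps $\mathfrak k$ split. In the latter case, (3) forces $i\operatorname{diag}(1,-1,0)\in\mathfrak k$. This is impossible, because that matrix does not preserve $\mathbb Cv$. ∎

## 6. Where the fourth example was lost

This section is not needed for the proof. It checks $L_4$ in the notation of [St], where $h_1,h_2,m_1,\dots,m_6$ is a basis of $\mathfrak{su}(3)$ and $\omega=m^1\wedge m^4+m^2\wedge m^5-m^3\wedge m^6$.

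The last case in the proof of [St, Theorem 6.1] includes, up to sign, the frames
$$E_1=ah_1+\frac{m_1+m_2}{\sqrt2},\qquad E_2=ah_2+\frac{m_1-m_2+2m_6}{\sqrt6},\qquad E_3=\frac{m_3-m_4+m_5}{\sqrt3},$$
with $a\in\mathbb R$. Their $\mathfrak m$-parts span a Lagrangian subspace. It is asserted there that only one value of the parameter gives a subalgebra. However,
$$[E_1,E_3]=\sqrt2\,h_2+(\sqrt2a-1)\,\frac{m_1-m_2+2m_6}{\sqrt6},$$
which lies in the span of the $E_j$ exactly when $a(\sqrt2a-1)=\sqrt2$. This equation has two roots.

The root $a=\sqrt2$ gives Storm's $\mathbb{RP}^3$. For the other root, $a=-1/\sqrt2$, the matrices $\sqrt2E_1$, $\sqrt6E_2$, $\sqrt3E_3$ are
$$\begin{pmatrix}i&-1&0\\1&0&-1\\0&1&-i\end{pmatrix},\qquad
\begin{pmatrix}-i&-1&2i\\1&2i&1\\2i&-1&-i\end{pmatrix},\qquad
\begin{pmatrix}0&-i&-1\\-i&0&i\\1&i&0\end{pmatrix}.$$
All three kill $(1,i,1)^\top$. They therefore span the subalgebra $\mathfrak{su}(2)_{(1,i,1)}$, whose orbit through $o$ is congruent to $L_4$.

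## References

[An] M. Anarella, *A survey on submanifolds of nearly Kähler spaces*, arXiv:2401.05175.

[As] B. Aslan, *Special Lagrangians in nearly Kähler $\mathbb{CP}^3$*, J. Geom. Phys. 184 (2023), 104713; arXiv:2208.00421.

[KL] S. Karigiannis and J. D. Lotay, *Bryant–Salamon $G_2$ manifolds and coassociative fibrations*, arXiv:2002.06444.

[KN] S. Kobayashi and K. Nomizu, *Foundations of Differential Geometry*, Vol. II, Interscience, 1969.

[LR] J. M. Lorenzo-Naveiro and A. Rodríguez-Vázquez, *Totally geodesic submanifolds of the homogeneous nearly Kähler 6-manifolds and their $G_2$-cones*, arXiv:2411.11261.

[Ma] K. Mashimo, *Homogeneous totally real submanifolds of $S^6$*, Tsukuba J. Math. 9 (1985), 185–202.

[On] A. L. Onishchik, *The group of isometries of a compact Riemannian homogeneous space*, in: Differential Geometry and its Applications (Eger, 1989), Colloq. Math. Soc. János Bolyai 56, North-Holland, 1992.

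[St] R. Storm, *Lagrangian submanifolds of the nearly Kähler full flag manifold $F_{1,2}(\mathbb C^3)$*, J. Geom. Phys. 158 (2020), 103844; arXiv:1907.06897. Numbering and notation refer to the arXiv version.

[WG] J. A. Wolf and A. Gray, *Homogeneous spaces defined by Lie group automorphisms I, II*, J. Differential Geom. 2 (1968), 77–114 and 115–159.
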